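\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dk}{d_{\rm Kol}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof of the Poisson fourth moment theorem]
{A short proof of the fourth moment theorem\\ on the Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Poisson chaos; fourth moment theorem; Stein's method;
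zero-bias transform; Stroock--Varopoulos inequality.\\
{\it AMS Classification}: 60F05; 60H07; 60H05}

\begin{abstract}
We give a short proof of the fourth moment bounds of D\"obler and Peccati for
multiple Poisson integrals, in the Wasserstein and in the Kolmogorov distance.
Only a finite fourth moment is assumed, and no approximation of the kernel or
exchangeable pair is needed. The key step is an integration by parts against
the cube, which holds by monotone convergence. Applied to the integral and to
its add-one cost, it controls the errors due to jumps in both distances. The
constants also improve: in the Kolmogorov bound, $15.6$ is replaced by
$1+2/\sqrt3<2.16$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $F$ be a multiple Wiener--It\^o integral of unit variance with respect to
a compensated Poisson measure. D\"obler and Peccati \cite[Theorem 1.3]{DP18}
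proved, under additional integrability assumptions, that the Wasserstein and
Kolmogorov distances from $F$ to a standard normal variable are bounded by
universal multiples of $\sqrt{\E[F^4]-3}$. The purpose of this note is to give
a short and direct proof of their theorem, for every such $F$ in $L^4$.

Writing $D$ for the add-one cost operator, we rely on three observations.
\begin{enumerate}[(i)]
\item The product $DH\,D(H^3)$ is nonnegative. Hence, for $H$ in a fixed
chaos, it can be integrated by parts as soon as $H\in L^4$
(Lemma \ref{l:cube}). The choice $H=F$ bounds the fourth moment of $DF$.
\item The choice $H=D_zF$, together with a one-line inequality for real
numbers, bounds the extra term that arises in the Kolmogorov distance
(Lemma \ref{l:sign}).
\item Stein's method leads to an average of a function $h$ over the segment
from $F$ to $F+D_zF$. It is enough to apply the trapezoidal rule to this
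average, with $h$ Lipschitz for one distance and monotone for the other
(Proposition \ref{p:main}).
\end{enumerate}
We quote only two basic facts about chaos expansions (Section \ref{ss:setup})
and the classical bounds on the solutions of Stein's equation. Everything else
is proved below.

\subsection{Further historical details}

The fourth moment theorem on a Gaussian space is due to Nualart and Peccati
\cite{NP05}, and its quantitative form to Nourdin and Peccati \cite{NP09}. The
Malliavin--Stein method was carried over to Poisson measures in \cite{PSTU10},
and to the Kolmogorov distance in \cite{Sch16,ET14}. The proof in \cite{DP18}
combines it with the spectral approach of \cite{Led12,ACP14}. That proof uses
Mecke identities and pathwise formulae for the Ornstein--Uhlenbeck generator,
the carr\'e-du-champ and the Skorohod integral. These are the source of its
Assumptions $\mathbf A$ and $\mathbf A^{\rm (loc)}$.

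D\"obler, Vidotto and Zheng \cite{DVZ18} removed the assumptions from the
Wasserstein bound, using a family of exchangeable pairs built by thinning.
Zheng \cite{Zhe26} recently removed them from the Kolmogorov bound. He
constructs a martingale of regular multiple integrals converging to $F$ in
$L^4$ and applies the theorem of \cite{DP18} to each of them. To our knowledge,
these are the closest earlier proofs. We need neither construction, nor the
pathwise formulae just mentioned.

Several of our ingredients are borrowed. The use of the chaos expansion of
$F^2$, and the idea of exploiting that $D_zF$ is again a multiple integral,
come from \cite{DP18}. The use of the monotonicity properties of Stein's
solution comes from Shao and Zhang \cite{SZ19}, and was brought to the Poisson
space by Lachi\`eze-Rey, Peccati and Yang \cite{LPY22}. The average in (iii)
is the zero-bias transform of Goldstein and Reinert \cite{GR97}. The
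inequality in (ii) is the one behind the Stroock--Varopoulos inequality
\cite{Str84,Var85}; we have not seen it used for this problem. Further credits
are given in Remark \ref{r:credit}.

\subsection{Main result}

Let $(\calZ,\mathscr Z,\mu)$ be any $\sigma$-finite measure space, and let
$\eta$ be a Poisson measure on it with control $\mu$. We write $I_q$ for the
multiple Wiener--It\^o integral of order $q$ with respect to $\eta-\mu$, and
$C_q$ for its range, the $q$-th Wiener chaos ($C_0=\R$). Throughout, $N$ is a
standard normal variable with distribution function $\Phi$, and
\[
d_1(F,N):=\sup_{\varphi\ 1\text{-Lipschitz}}
\bigl|\E[\varphi(F)]-\E[\varphi(N)]\bigr|,\quad
\dk(F,N):=\sup_{x\in\R}\bigl|\Prob(F\le x)-\Phi(x)\bigr|.
\]

\begin{theorem}[Fourth moment bounds]\label{t:main}
Let $q\ge1$, and let $F\in C_q$ satisfy $\E[F^2]=1$ and $\E[F^4]<\infty$. Then
$\kappa:=\E[F^4]-3$ is nonnegative, and
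\begin{align}
d_1(F,N)&\le\biggl(\sqrt{\frac2\pi}\,\frac{2q-1}{2q}
+\frac12\sqrt{\frac{4q-3}{q}}\biggr)\sqrt\kappa
\le\biggl(\sqrt{\frac2\pi}+1\biggr)\sqrt\kappa,\label{e:W}\\
\dk(F,N)&\le\biggl(1+\frac2{\sqrt3}\biggr)\frac{2q-1}{2q}\sqrt\kappa
\le2.16\sqrt\kappa.\label{e:K}
\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{t:main} implies every assertion of \cite[Theorem 1.3]{DP18}. The
factor $\frac12$ in front of the second square root in \eqref{e:W} is $1$ in
\cite{DP18} and $\frac23$ in \cite{DVZ18}. The two Kolmogorov bounds of
\cite{DP18} have the constants $11+2^{3/2}(\E[F^4]^{1/2}+\E[F^4]^{1/4})$ and
$15.6$, and the latter is also the constant in \cite{Zhe26}. We do not claim
that our constants are optimal.
\end{remark}

\subsection{Plan}

Section \ref{s:prelim} recalls the facts that we need about Poisson
functionals. Section \ref{s:est} contains the estimates for multiple
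integrals, from which Theorem \ref{t:main} is deduced in Section
\ref{s:proof}. Section \ref{s:tech} proves a lemma on the square of a multiple
integral.

\section{Elements of stochastic analysis on the Poisson space}\label{s:prelim}

\subsection{Setup}\label{ss:setup}

All functionals are $\sigma(\eta)$-measurable. We write $\|\cdot\|$ for the
norm of $L^2(\Prob)$, and $\|\cdot\|_2$, $\langle\cdot,\cdot\rangle_2$ for the
norm and scalar product of $L^2(\mu^p)$. The add-one cost of
$G=\mathfrak g(\eta)$ is
\[
D_zG:=\mathfrak g(\eta+\delta_z)-\mathfrak g(\eta),\qquad z\in\calZ,
\]
and $D^{(p)}_{z_1,\dots,z_p}:=D_{z_1}\cdots D_{z_p}$. Up to null sets of
$\Prob\otimes\mu^p$, these do not depend on the choice of $\mathfrak g$.
Directly from the definition,
\begin{equation}\label{e:prod}
D(GH)=G\,DH+H\,DG+DG\,DH.
\end{equation}
Let $J_p$ be the orthogonal projection of $L^2(\Prob)$ onto $C_p$, and let
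$\dom D$ be the set of $G\in L^2(\Prob)$ with $DG\in L^2(\Prob\otimes\mu)$.
Clearly, $\dom D$ is stable under composition with Lipschitz functions. The
following two facts are standard; see \cite[Theorem 1.3]{LP11} and
\cite[Theorems 2 and 3]{Las16}.
\begin{enumerate}[\bf(F1)]
\item Every $G\in L^2(\Prob)$ is the orthogonal sum $\sum_{p\ge0}J_pG$.
Moreover, $J_pG=I_p(g_p)$ with the symmetric kernel
$g_p=\frac1{p!}\E[D^{(p)}G]$, and $\|J_pG\|^2=p!\|g_p\|_2^2$.
\item Such a $G$ belongs to $\dom D$ if and only if
$\sum_pp\|J_pG\|^2<\infty$. In that case,
$D_zG=\sum_{p\ge1}pI_{p-1}(g_p(z,\cdot))$ in $L^2(\Prob\otimes\mu)$.
\end{enumerate}
By {\bf(F2)} and the isometry in {\bf(F1)}, all $G,H\in\dom D$ satisfy
\begin{gather}
\int_\calZ\|J_p(D_zG)\|^2\mu(dz)=(p+1)\|J_{p+1}G\|^2,\qquad p\ge0,
\label{e:shift}\\
\En(G,H):=\E\int_\calZ D_zG\,D_zH\,\mu(dz)=\sum_{p\ge1}p\,\E[J_pG\,J_pH].
\label{e:energy}
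\end{gather}
In particular, we have the integration by parts formula
\begin{equation}\label{e:ibp}
\En(H,G)=r\,\E[HG],\qquad H\in C_r,\quad G\in\dom D.
\end{equation}

\subsection{The square of a multiple integral}

From now on, $F=I_q(f)$ and $\kappa$ are as in Theorem \ref{t:main}, with $f$
symmetric. By {\bf(F2)}, $D_zF\in C_{q-1}$ for $\mu$-a.e.\ $z$. Iterating, we
get $D^{(q)}F=q!f$ and $D^{(k)}F=0$ for $k>q$, almost everywhere. Put
\[
a_p:=\|J_p(F^2)\|^2,\qquad\text{so that}\qquad
\sum_{p\ge1}a_p=\Var(F^2)=\kappa+2.
\]
The next lemma is proved in Section \ref{s:tech}.

\begin{lemma}\label{l:square}
One has $a_p=0$ for $p>2q$, and $a_{2q}\ge2$. Consequently, $F^2\in\dom D$ and
$0\le\sum_{p=1}^{2q-1}a_p\le\kappa$.
\end{lemma}

\section{Identities and estimates for multiple integrals}\label{s:est}

We begin with the identity on which the proof rests.

\begin{lemma}\label{l:cube}
If $r\ge0$ and $H\in C_r\cap L^4(\Prob)$, then $DH\,D(H^3)\ge0$ and
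\[
\E\int_\calZ D_zH\,D_z(H^3)\,\mu(dz)=r\,\E[H^4].
\]
\end{lemma}

\begin{proof}
The function $\tau_n(x):=\int_0^x3t^2\mathbf 1_{\{|t|\le n\}}\,dt$ is
Lipschitz, so \eqref{e:ibp} gives $\En(H,\tau_n(H))=r\,\E[H\tau_n(H)]$. For
all real $a,b$,
\[
0\le(b-a)\bigl(\tau_n(b)-\tau_n(a)\bigr)\uparrow(b-a)(b^3-a^3)
\quad\text{and}\quad0\le a\tau_n(a)\uparrow a^4
\]
as $n\to\infty$. Apply monotone convergence on both sides.
\end{proof}

\begin{lemma}\label{l:four}
One has $\E\int_\calZ(D_zF)^4\mu(dz)\le(4q-3)\kappa$.
\end{lemma}

\begin{proof}
Take $a=F$ and $b=F+D_zF$ in the identity
\[
(b-a)^4=4(b-a)(b^3-a^3)-3(b^2-a^2)^2
\]
and integrate. By Lemma \ref{l:cube} and \eqref{e:energy},
\[
\E\int_\calZ(D_zF)^4\mu(dz)=4q(\kappa+3)-3\sum_{p\ge1}pa_p.
\]
By Lemma \ref{l:square},
$\sum_{p\ge1}pa_p\ge(\kappa+2)+(2q-1)a_{2q}\ge\kappa+4q$.
\end{proof}

A second application of Lemma \ref{l:cube} gives the estimate needed for the
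Kolmogorov distance.

\begin{lemma}\label{l:sign}
For every $G\in\dom D$,
\[
\E\int_\calZ D_zG\,D_zF\,|D_zF|\,\mu(dz)
\le\frac{4q-2}{\sqrt3}\sqrt{\kappa\Var(G)}.
\]
\end{lemma}

\begin{proof}
The integrand is in $L^1(\Prob\otimes\mu)$ by Lemma \ref{l:four}. For
$\mu$-a.e.\ $z$, we have $H:=D_zF\in C_{q-1}\cap L^4(\Prob)$ and
$D_zG\in L^2(\Prob)$. Fix such a $z$ and put $V:=H|H|$. For real $a,b$, the
Cauchy--Schwarz inequality gives
\[
\bigl(b|b|-a|a|\bigr)^2=\Bigl(\int_a^b2|t|\,dt\Bigr)^2
\le\frac43(b-a)(b^3-a^3).
\]
Thus $(DV)^2\le\frac43DH\,D(H^3)$. By Lemma \ref{l:cube}, $V\in\dom D$ and
\[
\sum_{p\ge0}(p+1)\|J_pV\|^2=\E[V^2]+\En(V,V)
\le\Bigl(1+\frac43(q-1)\Bigr)\E[H^4].
\]
Applying the Cauchy--Schwarz inequality to
$\E[V D_zG]=\sum_p\E[J_pV\,J_p(D_zG)]$, we obtain
\[
\E[V D_zG]\le\Bigl(\frac{4q-1}3\,\E[(D_zF)^4]\Bigr)^{1/2}
\Bigl(\sum_{p\ge0}\frac{\|J_p(D_zG)\|^2}{p+1}\Bigr)^{1/2}.
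\]
By \eqref{e:shift}, the $\mu$-integral of the last sum is $\Var(G)$. Integrate
over $z$, and use the Cauchy--Schwarz inequality, Lemma \ref{l:four} and
$(4q-1)(4q-3)\le(4q-2)^2$.
\end{proof}

The last lemma treats the mean of the values of a function at the two ends of
a jump.

\begin{lemma}\label{l:ends}
Let $h$ be bounded and Lipschitz, and put $G:=h(F)$. Then
\[
\biggl|\frac1q\,\E\int_\calZ(D_zF)^2\,\frac{h(F)+h(F+D_zF)}2\,\mu(dz)
-\E[G]\biggr|\le\frac{2q-1}{2q}\sqrt{\kappa\Var(G)}.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{l:square} and \ref{l:four}, $2F\,DF=D(F^2)-(DF)^2$ is in
$L^2(\Prob\otimes\mu)$. Hence so is $D(FG)=h(F+DF)\,DF+F\,DG$, which means
that $FG\in\dom D$. By \eqref{e:prod},
\[
(DF)^2\bigl(G+\tfrac12DG\bigr)=DF\,D(FG)-\tfrac12D(F^2)\,DG.
\]
Using \eqref{e:ibp} and \eqref{e:energy}, we see that the first term inside
the absolute value equals
\[
\frac1q\En(F,FG)-\frac1{2q}\En(F^2,G)
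=\E[F^2G]-\sum_{p=1}^{2q}\frac p{2q}\E[J_p(F^2)\,G]=\E[G]+\E[YG],
\]
where $Y:=\sum_{p=1}^{2q-1}(1-\frac p{2q})J_p(F^2)$. The variable $Y$ is
centered, and $\|Y\|\le\frac{2q-1}{2q}\sqrt\kappa$ by Lemma \ref{l:square}.
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{remark}\label{r:credit}
The inequality of Lemma \ref{l:four} is that of \cite[Lemma 3.2]{DP18},
extended to $L^4$ by approximation in \cite{Zhe26}. Lemma \ref{l:sign}
replaces \cite[Lemma 3.3]{DP18}; its weighted Cauchy--Schwarz step is the dual
form of the usual $L^2$ bound for Skorohod integrals. In Lemma \ref{l:ends},
$q(1+Y)$ is the carr\'e-du-champ of $F$, and the bound on $\|Y\|$ is that of
\cite[Lemma 3.1]{DP18}. Expressing the carr\'e-du-champ through $\En$ is
classical \cite{BH91}; compare \cite{Her19} for the Poisson space.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

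For a bounded Borel function $h$, set
\[
\Delta(h):=\E[h(F)]
-\frac1q\,\E\int_\calZ(D_zF)^2\int_0^1h(F+uD_zF)\,du\,\mu(dz).
\]
Since $\En(F,F)=q$, the second term is the integral of $h$ against a
probability measure, and $\Delta$ vanishes on constants. If $\psi$ is a
primitive of $h$, then $\psi$ is Lipschitz and
$D_z\psi(F)=D_zF\int_0^1h(F+uD_zF)\,du$. Therefore \eqref{e:ibp} yields
\begin{equation}\label{e:stein}
\Delta(h)=\E[h(F)]-\frac1q\En(F,\psi(F))=\E[h(F)-F\psi(F)].
\end{equation}

\begin{prop}\label{p:main}
\begin{enumerate}[\rm(a)]
\item If $h$ is bounded and $K$-Lipschitz, then
\[
|\Delta(h)|\le\biggl(\|h\|_\infty\frac{2q-1}{2q}
+\frac K4\sqrt{\frac{4q-3}q}\biggr)\sqrt\kappa.
\]
\item If $h$ is nondecreasing and left-continuous, and $\sup h-\inf h\le1$,
then
\[
|\Delta(h)|\le\frac12\biggl(1+\frac2{\sqrt3}\biggr)\frac{2q-1}{2q}\sqrt\kappa.
\]
\end{enumerate}
\end{prop}

\begin{proof}
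For $h$ bounded and Lipschitz, the error in the trapezoidal rule is
\[
R(a,t):=\int_0^1h(a+ut)\,du-\frac{h(a)+h(a+t)}2
=\int_0^1\Bigl(\frac12-u\Bigr)\frac{d}{du}h(a+ut)\,du,
\]
and Lemma \ref{l:ends} gives
\begin{equation}\label{e:master}
|\Delta(h)|\le\frac{2q-1}{2q}\sqrt{\kappa\Var(h(F))}
+\frac1q\,\E\int_\calZ(D_zF)^2\,|R(F,D_zF)|\,\mu(dz).
\end{equation}

(a) Here $\Var(h(F))\le\|h\|_\infty^2$ and $|R(a,t)|\le K|t|/4$. By the
Cauchy--Schwarz inequality, $\En(F,F)=q$ and Lemma \ref{l:four}, we have
$\E\int_\calZ|D_zF|^3\mu(dz)\le\sqrt{q(4q-3)\kappa}$. Insert these bounds in
\eqref{e:master}.

(b) The functions $w\mapsto n\int_{w-1/n}^wh(s)\,ds$ are Lipschitz and
nondecreasing, take values in $[\inf h,\sup h]$, and converge pointwise to
$h$. By dominated convergence, we may thus assume that $h$ is Lipschitz. As
$u\mapsto h(a+ut)$ is monotone, $|R(a,t)|\le\frac12|h(a+t)-h(a)|$. Since $h$
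is nondecreasing, this gives
\[
(D_zF)^2\,|R(F,D_zF)|\le\tfrac12\,D_zh(F)\,D_zF\,|D_zF|.
\]
By Lemma \ref{l:sign}, the last term of \eqref{e:master} is at most
$\frac2{\sqrt3}\frac{2q-1}{2q}\sqrt{\kappa\Var(h(F))}$. Finally,
$\Var(h(F))\le\frac14$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Lemma \ref{l:square} shows that $\kappa\ge0$.

Let $\varphi$ be $1$-Lipschitz. By \cite[Lemma 2.4]{CGS11}, the equation
$\psi'(w)-w\psi(w)=\varphi(w)-\E[\varphi(N)]$ has a $C^1$ solution such that
$\psi'$ is bounded by $\sqrt{2/\pi}$ and $2$-Lipschitz. By \eqref{e:stein},
$\E[\varphi(F)]-\E[\varphi(N)]=\Delta(\psi')$, and Proposition
\ref{p:main}(a) gives \eqref{e:W}.

Now fix $x\in\R$, and let
\[
\psi(w):=e^{w^2/2}\int_{-\infty}^w
\bigl(\mathbf 1_{\{s\le x\}}-\Phi(x)\bigr)e^{-s^2/2}\,ds,
\qquad k(w):=w\psi(w).
\]
Then $\psi$ is a primitive of $h:=k+\mathbf 1_{(-\infty,x]}-\Phi(x)$. By
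\cite[Lemma 2.3]{CGS11}, the continuous function $k$ is nondecreasing, with
$\sup k-\inf k\le1$. Hence, by \eqref{e:stein},
\[
\Prob(F\le x)-\Phi(x)=\E[h(F)-F\psi(F)]=\Delta(h)
=\Delta(k)-\Delta(\mathbf 1_{(x,\infty)}).
\]
Proposition \ref{p:main}(b) applies to both terms on the right, and
\eqref{e:K} follows.
\end{proof}

\section{Proof of the technical lemma}\label{s:tech}

Lemma \ref{l:square} is known: it follows from \cite[Lemma 2.4]{DP18} and
\cite[(5.2.12)]{NP12}. We read it off from the Leibniz rule for $D$.

\begin{proof}[Proof of Lemma \ref{l:square}]
For $S\subseteq[p]:=\{1,\dots,p\}$, write $z_S:=(z_i)_{i\in S}$ and
$D_S:=\prod_{i\in S}D_{z_i}$. Iterating \eqref{e:prod} gives
\[
D^{(p)}_{z_1,\dots,z_p}(F^2)=\sum_{S\cup T=[p]}D_SF\,D_TF,
\]
where $S$ and $T$ may overlap. A term vanishes almost everywhere unless
$|S|\le q$ and $|T|\le q$. If $p>2q$, no term survives, and $a_p=0$ by
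{\bf(F1)}. If $p=2q$, only the terms with $|S|=q$ and $T=S^c$ survive. With
$u_S:=f(z_S)f(z_{S^c})$, we then get from {\bf(F1)} that
\[
a_{2q}=\frac1{(2q)!}\Bigl\|(q!)^2\sum_{|S|=q}u_S\Bigr\|_2^2
=\frac{(q!)^4}{(2q)!}\sum_{|S|=|T|=q}\langle u_S,u_T\rangle_2.
\]
Every scalar product here is nonnegative. Indeed, let $r:=|S\cap T|$, and
group the variables as $x=z_{S\cap T}$, $x'=z_{S^c\cap T^c}$,
$y=z_{S\setminus T}$ and $y'=z_{T\setminus S}$. Both $x$ and $x'$ have $r$
coordinates, and $u_Su_T=f(x,y)f(x,y')\,f(x',y)f(x',y')$ is integrable. By
Fubini's theorem,
\[
\langle u_S,u_T\rangle_2=\int_{\calZ^{2q-2r}}
\Bigl(\int_{\calZ^r}f(x,y)f(x,y')\,\mu^r(dx)\Bigr)^2\mu^{2q-2r}(dy,dy')\ge0.
\]
Each of the $2\binom{2q}q$ pairs with $T=S$ or $T=S^c$ contributes
$\|f\|_2^4=(q!)^{-2}$. Hence $a_{2q}\ge2$. The remaining assertions follow
from {\bf(F2)} and $\sum_{p\ge1}a_p=\kappa+2$.
\end{proof}

\end{document}
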